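\documentclass[10pt, a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\m}{\Lambda}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Eev}{\operatorname{E}^{\operatorname{ev}}}
\newcommand{\Eod}{\operatorname{E}^{\operatorname{odd}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\cp}[1]{^{\langle #1\rangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Modules with Koszul even Ext-module}
\author{Claude}
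\date{Autonomous unpublished manuscript}
\thanks{{\it Key words and phrases.} $d$-Koszul algebra, generalized
$d$-Koszul module, Ext-module, regularity.}

\begin{abstract}
Let $M$ be a module generated in degree $0$ over a $d$-Koszul algebra
$\m$. We give a necessary and sufficient condition on the graded Betti
numbers of $M$ for $\Eev(M)$ to be a Koszul $\Eev(\m)$-module. We also
determine when $\Eev(M)$ and $\Eod(M)$ are both Koszul and, for $M$
generated in arbitrary degrees, when $\Eev(J^uM)$ is Koszul for all
$u$. The main criterion extends to every algebra whose trivial module
has a pure resolution with periodic jumps.
\end{abstract}

\maketitle

\section*{\bf Introduction}

The $d$-Koszul algebras of R. Berger \cite{B} are related to Koszul
algebras through their Ext-algebras. By Theorem 6.1 of E. L. Green et
al. \cite{GMMZ}, if $\m$ is $d$-Koszul then $\Eev(\m)$ is a Koszul
algebra, and $\Eev(M)$ is a Koszul module over it for each $d$-Koszul
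module $M$. The same was proved for $\Eod(M)$ by E. N. Marcos and R.
Mart\'inez-Villa \cite{MM} under a hypothesis on $\m^!$, and by N.
Bian, Y. Ye and P. Zhang \cite{BYZ} in general. An analogue of the
theorem of \cite{GMMZ} for piecewise-Koszul algebras and modules is
due to J.-F. L\"u, J.-W. He and D.-M. Lu (\cite{LHL}, Section 4).

\vskip5pt

The strongest result on $\Eev(M)$ known to us is the main theorem of
\cite{BYZ}. It says that $\Eev(M)$ is Koszul if $M$ is {\it
generalized $d$-Koszul}, that is, if the $i$-th term of its minimal
resolution is finitely generated in degrees in $\Delta(i)$, where
$$\Delta(2n)=\{nd\},\qquad \Delta(2n+1)=\{nd+1,\dots,nd+d-1\}.$$
In this paper we replace this sufficient condition by a necessary and
sufficient one. Of the infinitely many degrees which \cite{BYZ}
excludes at the step $2n+1$, where $n\ge1$, only $n-1$ matter.

\vskip5pt

\noindent {\bf Main Theorem.} {\it Let $\m$ be a $d$-Koszul algebra,
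and $M\ne0$ a graded $\m$-module finitely generated in degree $0$.
Then $\Eev(M)$ is a Koszul $\Eev(\m)$-module if and only if

\vskip3pt

$(a)$ \ $\Ext^{2n}_\m(M,\m_0)$ is concentrated in degree $nd$ for all
$n\ge0$, and

$(b)$ \ $\Ext^{2n+1}_\m(M,\m_0)_{md}=0$ whenever $n<m<2n$.

\vskip3pt

\noindent More precisely, $(a)$ holds if and only if $\Eev(M)$ is
generated in degree $0$, and then}
$$\reg \Eev(M)=\sup\big(\{0\}\cup\{2n-m \mid
\Ext^{2n+1}_\m(M,\m_0)_{md}\ne0\}\big).$$

Under $(a)$ we compute all the nonlinear Betti numbers of $\Eev(M)$;
see (\ref{betti}). For every $d$, each of the conditions in $(b)$ can
fail while all the others hold, and there are modules satisfying
$(a)$ and $(b)$ which are not generalized $d$-Koszul (Example
\ref{family}).

\vskip5pt

For a generalized $d$-Koszul module the odd Ext-module is Koszul as
well, and there is a converse.

\vskip5pt

\noindent {\bf Corollary 1.} {\it For $\m$ and $M$ as above, the
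following are equivalent.

\vskip3pt

$(i)$ \ $\Eev(M)$ and $\Eod(M)$ are Koszul $\Eev(\m)$-modules.

$(ii)$ \ $\Eev(M)$ and $\Eod(M)$ are generated in degree $0$.

$(iii)$ \ $\Ext^i_\m(M,\m_0)$ is concentrated in degrees in
$\Delta(i)$ for all $i\ne1$.}

\vskip5pt

If $M$ has generators in two degrees, its Betti numbers no longer
decide whether $\Eev(M)$ is Koszul (Example \ref{two}). However, we
prove Main Theorem in a relative form, and this gives a criterion with
no restriction on the degrees of the generators. Let $J$ be the graded
radical of $\m$.

\vskip5pt

\noindent {\bf Corollary 2.} {\it Let $\m$ be a $d$-Koszul algebra,
and $M$ any finitely generated graded $\m$-module. Then $\Eev(J^uM)$
is Koszul for all $u\ge0$ if and only if, for every $j$,

\vskip3pt

$(i)$ \ $\Ext^i_\m(\m M_j,\m_0)$ is concentrated in degrees in
$j+\Delta(i)$ for all $i\ne1,3$, and

$(ii)$ \ the restriction $\Ext^3_\m(\m M_j,\m_0)\to
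\Ext^3_\m(J\cdot M_{j-1},\m_0)$ is surjective.}

\vskip5pt

This is an even counterpart of the description of weakly Koszul
modules over a Koszul algebra as the componentwise linear ones (see
\cite{MZ}, \cite{Y}, and Section 4 of \cite{CS}).

\vskip5pt

The hypothesis on $\m$ can also be weakened. We work with any algebra
whose trivial module has a pure resolution with periodic jumps, and
the general form of Main Theorem is Theorem \ref{general}. On the
other hand, it is not enough to assume that $\m_0$ is generalized
$d$-Koszul, even when $\Eev(\m)$ is Koszul (Example \ref{algebra}).

\section{\bf Preliminaries}

Our references for Koszul and $d$-Koszul algebras are \cite{BGS} and
\cite{GMMZ}.

\subsection{} Let $k$ be a field and $\m=\bigoplus_{i\ge0}\m_i$ a
graded $k$-algebra with $\m_0=k\times\cdots\times k$,
$\dim_k\m_i<\infty$ and $\m_i\m_j=\m_{i+j}$. Put $J=\m_{\ge1}$.
Modules are graded left modules, $\Hom$ denotes homomorphisms of
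degree $0$, and $M[j]_i=M_{i-j}$. We abbreviate
$$\Ext^i(M)_j=\Ext^i_{\Gr(\m)}(M,\m_0[j]),\qquad
\Ext^i(M)=\bigoplus_j\Ext^i(M)_j.$$
The latter is the space written $\Ext^i_\m(M,\m_0)$ in the
Introduction. It agrees with the ungraded Ext if $M$ has a resolution
by finitely generated projectives, which we do not need to assume.

A finitely generated module $M$ has a minimal graded projective
resolution $Q:\ \cdots\to Q^1\to Q^0$, whose terms are bounded below
and locally finite. Since $\Ext^i(M)_j=\Hom(Q^i,\m_0[j])$, the degrees
occurring in $\Ext^i(M)$ are those of the generators of $Q^i$. We
write $\Omega M$ for the kernel of $Q^0\to M$.

\subsection{} Let $A=\bigoplus_{n\ge0}A_n$ be a graded algebra with
$A_0$ semisimple. For a graded $A$-module or a complex of such modules
$C$, put $T_q(C)=H_q(A_0\otimes^{\mathbf L}_AC)$. If $L$ is a module
living in degrees $\ge0$, then $T_q(L)=\Tor^A_q(A_0,L)$ lives in
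degrees $\ge q$. Put
$$\reg L=\sup\{e\mid T_q(L)_{q+e}\ne0\ \text{for some}\ q\}.$$
Such an $L$ is {\it Koszul} if $T_q(L)_m=0$ for all $m>q$, and $A$ is
a Koszul algebra if $A_0$ is a Koszul module. We denote by $\add L$
the class of direct summands of finite direct sums of copies of $L$.

We use the two hyper-Tor spectral sequences (\cite{W}, Section 5.7).
If $C_p=0$ for $p\ll0$, the first one gives
\begin{equation}\label{first}
T_{q-p}(C_p)_m=0\ \text{for all}\ p\quad\Longrightarrow\quad
T_q(C)_m=0.
\end{equation}
If $H_p(C)=0$ for $p\ll0$, the second one is
\begin{equation}\label{second}
E^2_{a,p}=T_a(H_p(C))\Longrightarrow T_{a+p}(C).
\end{equation}
Its differentials $E^u_{a,p}\to E^u_{a-u,p+u-1}$ preserve the internal
degree.

\subsection{} Fix integers $d\ge s\ge2$ and a strictly increasing
function $\delta:\mathbb Z\to\mathbb Z$ with
$$\delta(0)=0,\qquad \delta(1)=1,\qquad \delta(i+s)=\delta(i)+d.$$
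Put $\Delta(i)=\{\delta(i),\dots,\delta(i+1)-1\}$ and
$\varepsilon(p)=-\delta(-p)$.

\begin{definition} The algebra $\m$ is {\it of type $\delta$} if
$\Ext^i(\m_0)$ is concentrated in degree $\delta(i)$ for every
$i\ge0$.
\end{definition}

For $s=2$ these are exactly the $d$-Koszul algebras, and $\Delta(i)$
is as in the Introduction. If $\delta(i)=i$ for $0\le i<s$ they are
the piecewise-Koszul algebras of \cite{LHL}. Algebras with pure
resolutions in general are studied in \cite{GM}. Note that $(s,d)$ may
be replaced by any positive multiple.

{\it From now on $\m$ is of type $\delta$}, except in Example
\ref{algebra}. For $0\le r<s$ put
$$\E^{[r]}(M)=\bigoplus_{n\ge0}\Ext^{sn+r}(M),\qquad
U^r=\E^{[r]}(\m_0),\qquad A=U^0,$$
all graded by $n$. The Yoneda product makes $A$ a graded algebra and
$\E^{[r]}(M)$ a graded $A$-module. For $s=2$ we have $A=\Eev(\m)$,
$\E^{[0]}=\Eev$ and $\E^{[1]}=\Eod$.

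\subsection{} Let $I^0\to I^1\to\cdots$ be the minimal graded
injective resolution of $\m_0$, obtained as the graded $k$-dual of the
minimal projective resolution of the right module $\m_0$. Put $I^i=0$
for $i<0$. Each $I^i$ is bounded above, so its socle is essential and
contains its top component. By minimality
$\Hom(\m_0,I^i[j])=\Ext^i(\m_0)_j$. Hence the socle of $I^i$ lies in
degree $-\delta(i)$, and $I^i$ vanishes in all higher degrees.

The image of a nonzero map to $I^i[j]$ meets the socle. Thus for every
module $M$,
\begin{equation}\label{support}
M_{j-\delta(i)}=0\quad\Longrightarrow\quad \Hom(M,I^i[j])=0
\quad\Longrightarrow\quad \Ext^i(M)_j=0.
\end{equation}
In particular, if $M$ is generated in degree $0$, then $\Ext^i(M)$
lives in degrees $\ge\delta(i)$. For such an $M$, applying
(\ref{support}) to $M/J^uM$ shows that restriction is an isomorphism
\begin{equation}\label{trunc}
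\Ext^i(M)_t\cong\Ext^i(J^uM)_t\qquad\text{for}\ \ t\ge\delta(i+1)+u.
\end{equation}

\section{\bf Diagonal modules}

\subsection{} We give a name to condition $(a)$ of Main Theorem.

\begin{definition} A finitely generated $\m$-module $M$ is {\it
diagonal} if $\Ext^{sn}(M)$ is concentrated in degree $nd$ for every
$n\ge0$.
\end{definition}

A diagonal module is generated in degree $0$. For $s=2$, generalized
$d$-Koszul modules are diagonal. The converse fails at every odd step.

\begin{example}\label{family} Let $\operatorname{char}k=0$, $s=2$ and
$n\ge1$. Let $\m$ be the algebra on $nd+1$ generators whose relations
are the antisymmetric tensors of degree $d$. For $d=2$ it is a
polynomial ring. It is $d$-Koszul of global dimension $2n+1$ by
\cite{B}, it is isomorphic to its opposite, and it is AS-Gorenstein by
Theorem 1.1 of \cite{BM}. In particular $\Ext^i_\m(k,\m)=0$ for
$i\ne2n+1$.

For $t\ge1$ let $R$ be the minimal resolution of the right module
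$\m/J^t$. Then $R^0=\m$. By (\ref{support}), applied to $J^t$ and to
$\m/J^t$, the module $R^{i+1}$ is generated in degrees in
$t+\Delta(i)$, and so is finitely generated. As $\m/J^t$ has finite
length, the $\m$-dual $R^\vee$ has cohomology only at the step $2n+1$.
Therefore the modules $Q^i=(R^{2n+1-i})^\vee[nd+t]$ form the minimal
resolution of a left module $M(n,t)$. Since
$nd-\Delta(2n-i)=\Delta(i)$, we find that
$$Q^i\ \text{is generated in degrees in}\ \Delta(i)\ \text{for}\
i\le2n,\qquad Q^{2n+1}=\m[nd+t].$$
So $M(n,t)$ is diagonal, and it is generalized $d$-Koszul only for
$t<d$. By Main Theorem, $\Eev(M(n,t))$ is Koszul unless $t=cd$ with
$1\le c<n$, in which case its regularity is $n-c$.
\end{example}

\subsection{} Our tool is a complex of $A$-modules attached to a
$\m$-module. Over a Koszul algebra it is a Veronese part of the Koszul
duality complex of \cite{BGS}. For related constructions over
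$d$-Koszul algebras see \cite{BM} and \cite{MS}.

\begin{lemma}\label{action} The space $A_n$ is the space of families
of maps $I^b\to I^{b+sn}[nd]$ commuting with the differentials, and
the product of $A$ is composition.
\end{lemma}

\begin{proof} The homotopy classes of such families form
$\Ext^{sn}(\m_0)_{nd}=A_n$, and composition induces the Yoneda
product. A homotopy consists of maps $I^b\to I^{b+sn-1}[nd]$. These
are zero by (\ref{support}), because $I^b$ vanishes in degree
$nd-\delta(b+sn-1)=-\delta(b-1)>-\delta(b)$.
\end{proof}

For a complex $X:\ \cdots\to X^1\to X^0$ of $\m$-modules, put
$$F_p(X)_m=\bigoplus_{a+b=sm-p}\Hom(X^a,I^b[md])\qquad
(p,m\in\mathbb Z),$$
with the differential $F_p(X)\to F_{p-1}(X)$ given by $f\mapsto
f\partial_X+(-1)^a\partial_If$. By Lemma \ref{action}, composition
makes $F(X)$ a complex of graded $A$-modules, with internal degree
$m$. The contravariant functor $F$ is exact and preserves
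quasi-isomorphisms. For a module $M$, viewed as a complex at the step
$0$,
\begin{equation}\label{homology}
H_pF(M)_m=\Ext^{sm-p}(M)_{md},
\end{equation}
and $A$ acts by the Yoneda product. If $X$ is a complex of projectives
with $\partial X\subseteq JX$, then
$H_pF(X)_m=\Hom(X^{sm-p},\m_0[md])$.

\begin{lemma}\label{terms} Write $p=sc-r$ with $0\le r<s$, so that
$c=\lceil p/s\rceil$.

$(i)$ \ If $M_{\varepsilon(p)}=0$ then $F_p(M)=0$. A map of modules
which is bijective in degree $\varepsilon(p)$ induces an isomorphism
on $F_p$.

$(ii)$ \ $F_p(\m_0[\varepsilon(p)])\cong U^r[c]$, and $F_p(M)\in\add
U^r[c]$ for every locally finite $M$.
\end{lemma}

\begin{proof} Since $md-\delta(sm-p)=\varepsilon(p)$, part $(i)$
follows from (\ref{support}) and the exactness of $F_p$. As
$\varepsilon$ is injective, the complex $F(\m_0[\varepsilon(p)])$ is
concentrated in position $p$. By (\ref{homology}) its component of
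degree $m$ is $\Ext^{s(m-c)+r}(\m_0)$, so it is $U^r[c]$. Finally,
apply $(i)$ to the maps $M\leftarrow M_{\ge\varepsilon(p)}\to
M_{\ge\varepsilon(p)}/M_{>\varepsilon(p)}$. The last module lies in
$\add\m_0[\varepsilon(p)]$.
\end{proof}

\subsection{} The induction in the next proof is modelled on the
familiar one for the Veronese modules of a Koszul algebra (see
\cite{C}, Section 3).

\begin{proposition}\label{linear} $(i)$ \ Each $U^r$ is a Koszul
$A$-module.

$(ii)$ \ Let $0\le r<s$, and let $M$ be locally finite with $M_j=0$
for $j\le-\delta(r+1)$. Then $T_{q-r}(F(M))_m=0$ for all $m>q$.

$(iii)$ \ $A$ is a Koszul algebra.
\end{proposition}

\begin{proof} $(i)$ \ We show that $T_q(U^r)_m=0$ for $m>q$, by
lexicographic induction on $(q,r)$. This is clear for $U^0=A$. Let
$r\ge1$ and $P=\m[-\delta(r)]$. Since $0<\delta(r)<d$, the complex
$F(P)$ is exact by (\ref{homology}). By Lemma \ref{terms}, $F_p(P)=0$
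for $p<-r$ and $F_{-r}(P)\cong U^r$. So we have an exact sequence
$$\cdots\to C_1\to C_0\to U^r\to0,\qquad C_t=F_{t+1-r}(P).$$
Here $C_0\in\add U^{r-1}$, and for $t\ge1$ we have $C_t\in\add
U^{r'}[c]$ for some $r'$, with $c=\lceil(t+1-r)/s\rceil\le t$. The
inductive hypothesis gives $T_{q-t}(C_t)_m=0$ for all $t\ge0$ and
$m>q$. Now use (\ref{first}).

$(ii)$ \ By Lemma \ref{terms}, $F_p(M)=0$ for $p<-r$. For $t\ge0$,
that lemma and $(i)$ show that $T_{q-t}(F_{t-r}(M))$ is concentrated
in degree $q-t+\lceil(t-r)/s\rceil\le q$. Again use (\ref{first}).

$(iii)$ \ The only homology of $F(\m)$ is $H_0F(\m)\cong A_0$. Apply
$(ii)$ with $r=0$.
\end{proof}

For $s=2$ and $r=0$ the following statement is the main theorem of
\cite{BYZ}.

\begin{theorem}\label{allr} Let $M$ be finitely generated, with
$\Ext^i(M)$ concentrated in degrees in $\Delta(i)$ for all $i$. Then
$\E^{[r]}(M)$ is a Koszul $A$-module for every $0\le r<s$.
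\end{theorem}

\begin{proof} The module $\E^{[r]}(M)$ is the direct sum of its
submodules
$$L_c=\bigoplus_{n\ge0}\Ext^{sn+r}(M)_{nd+c},\qquad c\in\Delta(r).$$
We have $H_pF(M[-c])_m=\Ext^{sm-p}(M)_{md+c}$. The sets $\Delta(i)$
are disjoint and $md+c\in\Delta(sm+r)$. So the only homology of
$F(M[-c])$ is $L_c$, in position $-r$, and
$T_q(L_c)=T_{q-r}(F(M[-c]))$. Since $M[-c]$ is generated in degree
$-c>-\delta(r+1)$, Proposition \ref{linear}$(ii)$ applies.
\end{proof}

\subsection{} We next determine when $\E^{[0]}(M)$ is generated in
degree $0$.

\begin{lemma}\label{gen} Let $M$ be finitely generated in degree $0$.
Then $H_0F(M)$ is generated in degree $0$. Moreover, $\E^{[0]}(M)$ is
generated in degree $0$ if and only if $M$ is diagonal, and then
$\E^{[0]}(M)=H_0F(M)$.
\end{lemma}

\begin{proof} By Lemma \ref{terms}, $F_{-1}(M)=0$ and $F_0(M)\in\add
A$. Hence $H_0F(M)=\bigoplus_n\Ext^{sn}(M)_{nd}$ is the submodule of
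$\E^{[0]}(M)$ generated by $\Ext^0(M)$.
\end{proof}

For any finitely generated $M$ put $M\cp{j}=(\m M_j)[-j]$. This module
is finitely generated in degree $0$, and it contains
$(JM)\cp{j}=(J\cdot M_{j-1})[-j]$. From $(J^uM)_{j+u}=\m_uM_j$ we get
\begin{equation}\label{comp}
(J^uM)\cp{j+u}=\big(J^u(M\cp{j})\big)[-u].
\end{equation}
Let $K^j$ be the kernel of the restriction $H_0F(M\cp{j})\to
H_0F((JM)\cp{j})$.

\begin{proposition}\label{components} Let $M$ be finitely generated.

$(i)$ \ $\E^{[0]}(M)$ is generated in degree $0$ if and only if
$\Ext^{sn}(M\cp{j})_{nd+1}=0$ for all $n$ and $j$. In this case
$\E^{[0]}(M)\cong\bigoplus_jK^j$.

$(ii)$ \ $\E^{[0]}(J^uM)$ is generated in degree $0$ for all $u\ge0$
if and only if all the $M\cp{j}$ are diagonal. In this case all the
$(J^uM)\cp{j}$ are diagonal.
\end{proposition}

\begin{proof} $(i)$ \ We have $\E^{[0]}(M)=\bigoplus_jH_0F(M[-j])$. We
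claim that there are exact sequences of $A$-modules
\begin{equation}\label{strand}
0\to K^j\to H_0F(M[-j])\to
\bigoplus_{n\ge0}\Ext^{sn}(M\cp{j-1})_{nd+1}\to0.
\end{equation}
After a shift we may take $j=0$. For a module $Y$ put
$G(Y)=\Coker(F_1(Y)\to F_0(Y))$, so that $H_0F(Y)=\Ker(G(Y)\to
F_{-1}(Y))$. Recall that $\varepsilon(0)=0$ and $\varepsilon(-1)=-1$.
The inclusion $\m Y_0\subseteq Y$ induces an isomorphism on $F_0$ and
a surjection on $F_1$. Hence $G(Y)\cong G(\m Y_0)=H_0F(\m Y_0)$,
naturally in $Y$.

Now let $Y=\m M_{-1}$. Then $\m Y_0=(JM)\cp{0}$ and $F_{-1}(M)\cong
F_{-1}(Y)$. Thus $H_0F(M)$ is the kernel of the composite
$$G(M)\to G(Y)\to F_{-1}(Y).$$
The first map is surjective with kernel $K^0$. The second has kernel
$H_0F(Y)=\bigoplus_n\Ext^{sn}(M\cp{-1})_{nd+1}$. This gives
(\ref{strand}).

The module $K^j$ is a quotient of $H_0F(M\cp{j}/(JM)\cp{j})$, so it is
generated in degree $0$ by Lemma \ref{gen}. The last term of
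(\ref{strand}) vanishes for $n=0$. Therefore $K^j$ is the submodule of
$H_0F(M[-j])$ generated by its component of degree $0$, and $(i)$
follows.

$(ii)$ \ By $(i)$, (\ref{comp}) and (\ref{trunc}), $\E^{[0]}(J^uM)$ is
generated in degree $0$ if and only if
$\Ext^{sn}(M\cp{j})_{nd+1+u}=0$ for all $n$ and $j$. Since
$\Ext^{sn}(M\cp{j})$ lives in degrees $\ge nd$, we get the
equivalence. The first of the two equivalent conditions passes from
$M$ to $J^uM$, and hence so does the second.
\end{proof}

\section{\bf Proofs of Main Theorem and Corollaries}

\subsection{} Put $W_a=T_a(A_0)$. By Proposition \ref{linear}$(iii)$
it is concentrated in degree $a$; also $W_0=A_0$, and $W_a=0$ for
$a<0$. The necessity of our conditions rests on the following lemma,
which rules out cancellation in (\ref{second}).

\begin{lemma}\label{degenerate} Let $C$ be a complex of graded
$A$-modules with $H_p(C)=0$ for $p\ll0$. Suppose that the numbers
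$sm-p$ with $H_p(C)_m\ne0$ lie in a set of $s$ consecutive integers.
Then there are isomorphisms of $k$-spaces
$$T_q(C)_m\cong\bigoplus_pW_{q-p}\otimes_{A_0}H_p(C)_{m-q+p}.$$
\end{lemma}

\begin{proof} Call $sm-p$ the weight of $H_p(C)_m$. Multiplication by
$A_n$ raises the weight by $sn$, so $A_{\ge1}$ annihilates $H_p(C)$.
Hence the component of degree $m$ of $E^2_{a,p}$ in (\ref{second}) is
$W_a\otimes_{A_0}H_p(C)_{m-a}$, whose second factor has weight
$w=s(m-a)-p$. The corresponding factor for $E^2_{a-u,p+u-1}$ has
weight $w+(s-1)u+1$, which is at least $w+s$ for $u\ge2$. One of the
two factors is therefore zero, and the spectral sequence degenerates.
\end{proof}

\subsection{} We now prove the relative form of Main Theorem.

\begin{theorem}\label{pair} Let $N\subseteq M$ be diagonal modules,
and $K$ the kernel of the restriction $\E^{[0]}(M)\to\E^{[0]}(N)$.

$(i)$ \ $K$ is a Koszul $A$-module if and only if the restriction
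$$\Ext^i(M)_{md}\to\Ext^i(N)_{md}$$
is injective whenever $(s-1)m+2\le i<sm$, and surjective whenever
$(s-1)m+1\le i<sm$.

$(ii)$ \ For all $q\ge0$ and $e\ge1$ there are isomorphisms of
$k$-spaces
$$T_q(\E^{[0]}(M))_{q+e}\cong\bigoplus_{p\ge1}W_{q-1-p}\otimes_{A_0}
\Ext^{s(p+e+1)-p}(M)_{(p+e+1)d}.$$
\end{theorem}

\begin{proof} {\it Step 1: cutting the resolution.} Let $Q$ be the
minimal resolution of $M$. For $sn\le i<s(n+1)$, let $(Q')^i$ be the
submodule of $Q^i$ generated by the elements of degree $<(n+1)d$. It
is a direct summand of $Q^i$. As $M$ is diagonal, $(Q')^{sn}=Q^{sn}$.

These submodules form a subcomplex $Q'$. Indeed, the inclusion
$\partial(Q')^i\subseteq(Q')^{i-1}$ is clear if $s\nmid i$. For
$n\ge1$, the generators of $Q^{sn}$ have degree $nd$, so they are sent
into $(JQ^{sn-1})_{nd}\subseteq(Q')^{sn-1}$.

Put $Q''=Q/Q'$. Both $Q'$ and $Q''$ are minimal complexes of
projectives. For $sn<i<s(n+1)$, the generators of $(Q')^i$ have
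degrees strictly between $nd$ and $(n+1)d$, since $\delta(i)>nd$.
Hence $H_pF(Q')=0$ for $p\ne0$. If $(Q'')^i$ has a generator of degree
$md$, then $i<sm$. Hence $H_pF(Q'')=0$ for $p\le0$. The exact sequence
$0\to F(Q'')\to F(Q)\to F(Q')\to0$ now gives isomorphisms of
$A$-modules
\begin{equation}\label{pieces}
H_0F(Q')\cong\E^{[0]}(M),\qquad H_pF(Q'')\cong H_pF(M)\quad(p\ge1).
\end{equation}

{\it Step 2: the cones.} Let $R$ be the minimal resolution of $N$, and
define $R'$ and $R''$ in the same way. A lift $R\to Q$ of the
inclusion preserves degrees, so it induces maps $R'\to Q'$ and $R''\to
Q''$. Under (\ref{pieces}) these induce the restriction maps. Let $X$,
$X'$ and $X''$ be the three mapping cones. We have an exact sequence
\begin{equation}\label{cones}
0\to F(X'')\to F(X)\to F(X')\to0,
\end{equation}
whose terms we consider in turn.

The complex $X$ resolves $M/N$. By Proposition \ref{linear}$(ii)$,
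$T_q(F(X))_m=0$ for $m>q$.

The restriction $\E^{[0]}(M)\to\E^{[0]}(N)$ is surjective in degree
$0$, because $N_0$ is a $\m_0$-direct summand of $M_0$. By Lemma
\ref{gen} it is surjective. So the only homology of $F(X')$ is $K$, in
position $0$.

The homology of $F(X'')$ fits into the exact sequences
\begin{equation}\label{les}
\begin{split}
H_{p+1}F(Q'')\to H_{p+1}F(R'')&\to H_pF(X'')\\
&\to H_pF(Q'')\to H_pF(R''),
\end{split}
\end{equation}
and so it vanishes for $p<0$. Since $Q''$ and $R''$ vanish at the
steps divisible by $s$, the complex $X''$ is a direct sum, over
$n\ge0$, of complexes of projectives concentrated in the steps
$sn+1,\dots,sn+s$. Accordingly $F(X'')$ is a direct sum of complexes
each of which satisfies the hypothesis of Lemma \ref{degenerate}.

{\it Step 3: the Betti numbers.} For $e\ge1$, the long exact sequence
of (\ref{cones}) and Lemma \ref{degenerate} give
$$T_q(K)_{q+e}\cong T_{q-1}(F(X''))_{q+e}\cong
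\bigoplus_{p\ge0}W_{q-1-p}\otimes_{A_0}H_pF(X'')_{p+e+1}.$$
For $N=0$ we have $X''=Q''$, and this is $(ii)$ by (\ref{pieces}) and
(\ref{homology}).

In general, the summand with $p=q-1$ is $H_pF(X'')_{p+e+1}$ itself.
Thus $K$ is Koszul if and only if $H_pF(X'')_m=0$ for all $m\ge p+2$.
By (\ref{les}) and Step 1, this means that for every $p\ge1$ the map
$H_pF(M)_m\to H_pF(N)_m$ is injective for $m\ge p+2$ and surjective
for $m\ge p+1$. Putting $i=sm-p$ we obtain $(i)$.
\end{proof}

\begin{theorem}\label{general} Let $\m$ be of type $\delta$, and $M$ a
finitely generated module.

$(i)$ \ Suppose that $M$ is generated in degree $0$. Then
$\E^{[0]}(M)$ is a Koszul $A$-module if and only if $M$ is diagonal
and $\Ext^i(M)_{md}=0$ whenever $(s-1)m+2\le i<sm$.

$(ii)$ \ Suppose that all the $M\cp{j}$ are diagonal. Then
$\E^{[0]}(M)$ is a Koszul $A$-module if and only if every pair
$(JM)\cp{j}\subseteq M\cp{j}$ satisfies the condition in Theorem
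\ref{pair}$(i)$.
\end{theorem}

\begin{proof} For $(i)$ combine Lemma \ref{gen} with Theorem
\ref{pair}$(i)$ for $N=0$. In $(ii)$, Proposition \ref{components}
shows that the modules $(JM)\cp{j}$ are diagonal and that
$\E^{[0]}(M)\cong\bigoplus_jK^j$. Apply Theorem \ref{pair}$(i)$ to
each $K^j$.
\end{proof}

\subsection{\bf Proof of Main Theorem} From here on $s=2$. By Lemma
\ref{gen}, $(a)$ holds if and only if $\Eev(M)$ is generated in degree
$0$. Assume $(a)$. Then $\Ext^i(M)_{md}=0$ for even $i<2m$, while for
$i=2n+1$ the inequalities $m+2\le i<2m$ say that $n<m<2n$. So the
criterion is Theorem \ref{general}$(i)$.

Likewise only odd $p$ contribute in Theorem \ref{pair}$(ii)$. Writing
$p=2(n-e)-1$, we get for $e\ge1$
\begin{equation}\label{betti}
\Tor^A_q(A_0,\Eev(M))_{q+e}\cong\bigoplus_{n>e}
W_{q-2(n-e)}\otimes_{A_0}\Ext^{2n+1}(M)_{(2n-e)d}.
\end{equation}
For $n\le e$ the space $\Ext^{2n+1}(M)_{(2n-e)d}$ is zero by
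(\ref{support}). As $W_0=A_0$, the left side of (\ref{betti}) is
nonzero for some $q$ if and only if $\Ext^{2n+1}(M)_{md}\ne0$ for some
$n$ and $m$ with $2n-m=e$. This proves the formula for the regularity.
\qed

\subsection{\bf Proof of Corollary 1} Clearly $(i)$ implies $(ii)$.
Each of $(ii)$ and $(iii)$ implies that $M$ is diagonal, so we assume
this. With the notation of the proof of Theorem \ref{pair}, write
$Q^1=(Q')^1\oplus P$. The image of $Q^2$ lies in $(Q')^1$. Hence
$$\cdots\to Q^3\to Q^2\to (Q')^1\to Q^0$$
is the minimal resolution of a module $M'$, and $\Omega M\cong\Omega
M'\oplus P$. Therefore
$$\Eod(M)\cong\Eev(\Omega M)\cong\Eod(M')\oplus\Eev(P).$$
The module $\Eev(P)$ is concentrated in degree $0$, so it is Koszul by
Proposition \ref{linear}$(iii)$.

Assume $(ii)$. Then $\Eod(M')$ is generated by $\Ext^1(M')$, whose
degrees lie in $\Delta(1)$. So for $n\ge1$ the degrees of
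$\Ext^{2n+1}(M)=\Ext^{2n+1}(M')$ lie in $nd+\Delta(1)=\Delta(2n+1)$.
This is $(iii)$.

Assume $(iii)$. Then Theorem \ref{allr} applies to $M'$, so $\Eod(M')$
is Koszul, and hence so is $\Eod(M)$. By Main Theorem $\Eev(M)$ is
Koszul. \qed

\subsection{\bf Proof of Corollary 2} By Proposition
\ref{components}$(ii)$, either side of the equivalence implies that
all the $(J^uM)\cp{j}$ are diagonal, so we assume this. Consider the
restriction maps
$$\rho^j_{n,t}:\ \Ext^{2n+1}(M\cp{j})_t\to
\Ext^{2n+1}((JM)\cp{j})_t.$$
Apply Theorem \ref{general}$(ii)$ to $J^uM$, and use (\ref{comp}) and
(\ref{trunc}) for both $M$ and $JM$. We find that $\Eev(J^uM)$ is
Koszul if and only if, for all $j$, the map $\rho^j_{n,md+u}$ is
injective for $n<m<2n$ and surjective for $n<m\le2n$. This holds for
all $u\ge0$ if and only if, for all $j$,

\vskip3pt

$(i')$ \ $\rho^j_{n,t}$ is bijective for $n\ge2$ and $t\ge(n+1)d$, and

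$(ii')$ \ $\rho^j_{1,t}$ is surjective for $t\ge2d$.

\vskip3pt

For $t\ge(n+1)d$ the target of $\rho^j_{n,t}$ is isomorphic to
$\Ext^{2n+1}(M\cp{j-1})_{t+1}$, again by (\ref{comp}) and
(\ref{trunc}). Since $M\cp{j}=0$ for $j\ll0$, induction on $j$ shows
that $(i')$ holds for all $j$ if and only if
$\Ext^{2n+1}(M\cp{j})_t=0$ for all $j$, all $n\ge2$ and all
$t\ge(n+1)d$. As the $M\cp{j}$ are diagonal, this is $(i)$.

For $t<2d$ the map $\rho^j_{1,t}$ is always surjective, because
$\Ext^4(M\cp{j}/(JM)\cp{j})$ lives in degrees $\ge2d$. So $(ii')$ is
equivalent to $(ii)$. \qed

\subsection{} We end with two examples on the hypotheses of Main
Theorem. The first shows that no condition on the Betti numbers of $M$
can extend it to modules generated in several degrees.

\begin{example}\label{two} Let $d=2$, $\m=k[x_1,\dots,x_5]$, and let
$M=M(2,2)$ be as in Example \ref{family}. Then $\Eev(M)$ is generated
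in degree $0$ but is not Koszul. The nonzero Betti numbers
$\beta_{i,j}(M)=\dim_k\Ext^i(M)_j$ have $j-i\in\{0,1\}$.

For $0\le c\le5$ the module $L_c=\m/(x_1,\dots,x_c)$ is Koszul, and
$\sum_i\beta_{i,i}(L_c)z^i=(1+z)^c$. These polynomials form a $\mathbb
Z$-basis of the integer polynomials of degree at most $5$. Hence there
are finite direct sums $Y$ and $Y'$ of modules $L_c$ and $L_c[1]$ such
that $M\oplus Y$ and $Y'$ have the same graded Betti numbers. Both
even Ext-modules are generated in degree $0$. But $\Eev(Y')$ is Koszul
and $\Eev(M\oplus Y)$ is not.
\end{example}

For a single module $M$ generated in several degrees, Proposition
\ref{components}$(i)$ decides whether $\Eev(M)$ is generated in degree
$0$, and Theorem \ref{general}$(ii)$ decides whether it is Koszul when
all the $M\cp{j}$ are diagonal. We have no criterion for Koszulity in
the remaining case.

\begin{example}\label{algebra} Let $d=3$, and let $\m$ be given by the
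quiver $0\to1\to\cdots\to6$, where the paths of length $3$ starting at
$0$, $1$ and $3$ are zero. Write $[a,b]$ for the uniserial module with
top $a$ and socle $b$. The indecomposable projectives are
$$[0,2],\quad[1,3],\quad[2,5],\quad[3,5],\quad[4,6],\quad[5,6],
\quad[6,6].$$
Up to shifts, taking syzygies gives
\begin{gather*}
[0,0]\mapsto[1,2]\mapsto[3,3]\mapsto[4,5]\mapsto[6,6],\\
{[1,1]}\mapsto[2,3]\mapsto[4,5]\mapsto[6,6],\qquad
[0,1]\mapsto[2,2]\mapsto[3,5],
\end{gather*}
and the simples at $4$ and $5$ have projective dimension $1$. Degrees
are differences of vertices. So $\m_0$ and $M=[0,1]$ are generalized
$3$-Koszul modules, while $\m$ is not $3$-Koszul.

The even extensions of positive degree between simples are spanned by
classes in $\Ext^2$ for the pairs $(0,3)$, $(3,6)$, $(1,4)$, and by
the nonzero product of the first two. Thus $\Eev(\m)$ is a path
algebra without relations, and it is Koszul. The projective module
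$\Eev([0,0])$ is uniserial, of dimension one in degrees $0$, $1$ and
$2$. The module $\Eev(M)$ has the same component of degree $0$, has
dimension one in degree $1$, and vanishes in degree $2$. So it has no
linear presentation, and it is not Koszul.
\end{example}

\begin{thebibliography}{GMMZ}

\bibitem[BGS]{BGS} A. Beilinson, V. Ginzburg, W. Soergel, {\it Koszul
duality patterns in representation theory}, J. Amer. Math. Soc. 9
(1996), 473--527.

\bibitem[B]{B} R. Berger, {\it Koszulity for nonquadratic algebras},
J. Algebra 239 (2001), 705--734.

\bibitem[BM]{BM} R. Berger, N. Marconnet, {\it Koszul and Gorenstein
properties for homogeneous algebras}, Algebr. Represent. Theory 9
(2006), 67--97; arXiv:math/0310070.

\bibitem[BYZ]{BYZ} N. Bian, Y. Ye, P. Zhang, {\it Generalized
$d$-Koszul modules}, arXiv:1109.1765.

\bibitem[C]{C} A. Conca, {\it Koszul algebras and their syzygies},
arXiv:1310.2496.

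\bibitem[CS]{CS} A. Conner, B. Shelton, {\it $\mathcal K_2$ factors of
Koszul algebras and applications to face rings}, arXiv:1109.5211.

\bibitem[GM]{GM} E. L. Green, E. N. Marcos, {\it $\delta$-Koszul
algebras}, Comm. Algebra 33 (2005), 1753--1764.

\bibitem[GMMZ]{GMMZ} E. L. Green, E. N. Marcos, R. Mart\'inez-Villa,
P. Zhang, {\it $D$-Koszul algebras}, J. Pure Appl. Algebra 193 (2004),
141--162.

\bibitem[LHL]{LHL} J.-F. L\"u, J.-W. He, D.-M. Lu, {\it
Piecewise-Koszul algebras}, arXiv:1109.3761.

\bibitem[MM]{MM} E. N. Marcos, R. Mart\'inez-Villa, {\it The odd part
of an $N$-Koszul algebra}, Comm. Algebra 33 (2005), 101--108.

\bibitem[MS]{MS} R. Mart\'inez-Villa, M. Saor\'in, {\it Koszul duality
for $N$-Koszul algebras}, Colloq. Math. 103 (2005), no. 2.

\bibitem[MZ]{MZ} R. Mart\'inez-Villa, D. Zacharia, {\it Approximations
with modules having linear resolutions}, J. Algebra 266 (2003),
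671--697.

\bibitem[W]{W} C. A. Weibel, {\it An introduction to homological
algebra}, Cambridge Stud. Adv. Math. 38, Cambridge Univ. Press, 1994.

\bibitem[Y]{Y} K. Yanagawa, {\it Castelnuovo-Mumford regularity for
complexes and weakly Koszul modules}, arXiv:math/0501444.

\end{thebibliography}

\end{document}
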